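\documentclass[acmsmall,nonacm]{acmart}
\usepackage{amsmath,amsthm,enumitem}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\far}{\mathsf{far}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\RCTO}{\mathsf{RCTO}}
\newcommand{\RCRO}{\mathsf{RCRO}}
\newcommand{\CSO}{\mathsf{CSO}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Relational Clustering in Time Sublinear in $k$, with and without Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relational clustering asks for $k$ centers for the result of a join query, which can be far larger than the database of $N$ tuples that defines it. For acyclic queries, a sequence of papers has lowered the running time to $\tO(kN)$. We show that linear dependence on $k$ is never necessary, and we determine the right exponent. For every acyclic query with edge cover number $w$, we compute a $(2+\eps)$-approximation for $k$-center and a constant approximation for $k$-median and $k$-means in $\tO(Nk^{1-1/w})$ time. Under the combinatorial clique hypothesis, no combinatorial algorithm improves the exponent $1-1/w$ for any connected acyclic query with $w\ge2$, even with a polynomial approximation factor.

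The same running time suffices when up to $z$ input tuples may be discarded as outliers from any of the $g$ relations. For all three objectives we obtain a constant approximation using $(2+\eps)k$ centers and $2gz$ outliers. The previous algorithm for this problem handled only $k$-center, in time exponential in $k$ and $z$. The method also applies to $k$-median and $k$-means with set outliers in general metrics. Our main tool is a data structure that samples the join results lying outside $K$ given grid cells, after $\tO(NK^{1-1/w}+K)$ preprocessing, however few these results are.
\end{abstract}

\maketitle

\section{Introduction}

Clustering algorithms usually expect a single table of points. In a relational database this table is the result of a join, and it can be polynomially larger than the stored data. \emph{Relational} algorithms therefore cluster the join result without computing it.

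For acyclic joins of $g$ tables with $N$ tuples in total, near-linear dependence on $N$ has been known for some time, and progress has been measured by the dependence on the number $k$ of centers. It has dropped from $k^gN$~\cite{curtin} to $k^4N$~\cite{moseley}, then to $k^2N$~\cite{agarwal,es24}, and recently to $kN$~\cite{es26}. The last bound corresponds to a polylogarithmic number of passes over the database per center. It is natural to ask whether these passes are needed, or whether $\tO(N+k)$ time is possible, as it is for a single table in fixed dimension.

Dirty data makes the question harder. Consider a table of customers joined with tables of purchases and reviews. One corrupted customer record spoils every join result that uses it, so the right object to discard is the record. Surianarayanan, Kumar and Sintos~\cite{sks} modeled this as clustering with \emph{tuple outliers}, a case of their clustering with \emph{set outliers}. For $k$-center, their running time is quadratic in $N$ when the outliers come from one table, and exponential in $k$ and the number $z$ of outliers in general. They left two problems open: faster algorithms for outliers in several tables, and the $k$-median and $k$-means objectives.

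In this work we answer these questions together. The running time of relational clustering is governed by the number $w$ of tables needed to cover all attributes. It is $\tO(Nk^{1-1/w})$, with or without outliers, and the exponent is conditionally optimal for combinatorial algorithms. For example, for a join of two tables or a path of three, the bound is $\tO(N\sqrt k)$.

\subsection{Notation and Problem Definition}

For sets $C,X$ in a metric space, let $\dist(x,C)=\min_{c\in C}\dist(x,c)$ and
\[
\rho_p(C,X)=\sum_{x\in X}\dist(x,C)^p\quad(p=1,2),\qquad \rho_\infty(C,X)=\max_{x\in X}\dist(x,C).
\]
These are the $k$-median, $k$-means and $k$-center costs. If $X$ is weighted, the terms of the sum are multiplied by the weights. The empty set $X$ has cost $0$. Throughout, $p\in\{1,2,\infty\}$.

\paragraph{Join queries}
Let $\Q=R_1\Join\dots\Join R_g$ be a join query over $d$ real attributes, and let $\I$ be a database with $N$ tuples. A \emph{result} in $\Q(\I)\subset\RR^d$ is formed by one tuple from each relation, where the tuples agree on shared attributes. Distances are Euclidean unless stated otherwise. The query is \emph{acyclic} if its relations can be arranged in a \emph{join tree}, in which the relations containing any given attribute form a subtree. It is \emph{connected} if any two relations are linked by a chain of relations in which consecutive ones share an attribute.

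The \emph{edge cover number} $w$ is the least number of relations that together contain all attributes. We number the relations so that $R_1,\dots,R_w$ is such a cover. Then $|\Q(\I)|\le N^w$, so we may assume $k\le N^w$. In particular, $k\le Nk^{1-1/w}$.

\begin{definition}[$\RC_p$]
Given $\Q,\I,k$, find $C\subseteq\Q(\I)$ with $|C|\le k$ that minimizes $\rho_p(C,\Q(\I))$.
\end{definition}

The next problems were defined in~\cite{sks} for $p=\infty$.

\begin{definition}[$\RCTO_p$, tuple outliers]
The tuples of $f\le g$ designated relations are \emph{removable}. Given $\Q,\I,k$ and $1\le z\le N$, find a set $T$ of at most $z$ removable tuples and $C\subseteq\Q(\I\setminus T)$ with $|C|\le k$ that minimize $\rho_p(C,\Q(\I\setminus T))$.
\end{definition}

\begin{definition}[$\CSO_p$, set outliers]
We are given $k,z\ge1$, a finite metric space $P$, and a family of subsets of $P$ in which every point lies in at most $f$ sets. Discard at most $z$ sets and choose at most $k$ centers among the remaining points, minimizing the cost $\rho_p$ of the remaining points.
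\end{definition}

In the problem $\RCRO_p$ (\emph{result outliers}), the $z$ results farthest from the centers are discarded. As $z$ can exceed our running time, these outliers are specified by the centers and are not listed. A \emph{$(\mu_1,\mu_2,\mu_3)$-approximation} uses at most $\mu_1k$ centers and $\mu_2z$ outliers, and costs at most $\mu_3$ times the optimum.

As in earlier work we use data complexity and a real RAM. The query and all accuracy parameters, including $\eps\in(0,1)$, are constants, and $\tO$ hides polylogarithmic factors in $N$. \emph{With high probability} means with probability $1-N^{-c}$ for any desired constant $c$.

\subsection{Related work}

Curtin et al.~\cite{curtin} and Moseley et al.~\cite{moseley} gave the first relative approximations for relational $k$-means. Agarwal et al.~\cite{agarwal} treated $k$-center, and Esmailpour and Sintos~\cite{es24} treated $k$-median and $k$-means. The fastest known algorithms, also by Esmailpour and Sintos~\cite{es26}, take $\tO(kN)$ time plus the time to cluster $\tO(k)$ weighted points. They access the join through counting and sampling queries on boxes. Section~\ref{sec:hard} explains why such queries cannot simply be batched.

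Exponents of our form are known from output-sensitive query evaluation. After work on matrix and star queries~\cite{ap}, Deep et al.~\cite{deep} and Hu~\cite{hu} evaluated acyclic queries with projections in time $O(N\cdot\mathrm{OUT}^{1-1/w'}+\mathrm{OUT})$ for suitable widths $w'$. Our separation of heavy and light values is inspired by these algorithms, and our lower bound is a geometric version of the known clique reduction for star queries (see~\cite{deep}). These algorithms need the \emph{entire} projection to be small. For sums of distances, or with outliers, the results can occupy many more than $k$ grid cells at a relevant scale, and we must sample from them. Our sampling problem is a query with one negated atom. Such queries have been studied for evaluation and enumeration~\cite{anos,fk}. Sampling from an acyclic join without negation is standard~\cite{yannakakis,zhao}.

Our coreset combines successive sampling~\cite{mp04} with heavy grid cells~\cite{fs}. Coresets that serve many objectives at once appear in~\cite{bjkw}. Our outlier algorithm is a sampled form of the primal-dual method for vertex cover and facility location~\cite{be,jv,ckmn}, and is related to Meyerson's online algorithm~\cite{meyerson}.

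\subsection{Our contributions}

Table~\ref{tab} compares our results with earlier ones.

\begin{itemize}[leftmargin=*]
\item \textbf{The dependence on $k$.} We solve $\RC_p$ approximately in $\tO(Nk^{1-1/w})$ time for every acyclic query (Theorem~\ref{thm:rc}). This improves on $\tO(kN)$ by a polynomial factor in $k$ for every such query. Theorem~\ref{thm:hard} gives a matching conditional lower bound for every connected acyclic query with $w\ge2$, over the whole polynomial range of $k$.
\item \textbf{Outliers at no extra cost in time.} For all constants $\alpha,\beta>0$ with $1/\alpha+f/\beta<1$, we give an $(\alpha,\beta,O(1))$-approximation for $\RCTO_p$ in the same time, for every $z$ (Theorem~\ref{thm:rcto}). A variant solves $\CSO_p$ (Theorem~\ref{thm:cso}). This addresses both open problems of~\cite{sks}. Unlike their exponential-time algorithm, ours uses more than $k$ centers, although $(1+\eps)k$ suffice.
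\item \textbf{Sampling outside $K$ cells.} The upper bounds rest on Theorem~\ref{thm:sampler}. It represents sets of partial join results by pieces of two kinds. One kind lies in a single cell and can be tested explicitly. The other is spread over so many cells that rejection sampling succeeds on it.
\end{itemize}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|c|}
\hline
\textbf{Problem}&\textbf{Previous}&\textbf{New, in $\tO(Nk^{1-1/w})$}&\textbf{Thm.}\\\hline
$\RC_\infty$&$2+\eps$ in $\tO(kN)$ \cite{es26}&$2+\eps$&\ref{thm:rc}\\
$\RC_1,\RC_2$&$O(1)$ in $\tO(kN)$ \cite{es26}&$O(1)$&\ref{thm:rc}\\
$\RCTO_\infty$, $f=1$&$(2+\eps,2,O(1))$ in $\tO(k^2N^2)$ \cite{sks}&$(2+\eps,2,O(1))$&\ref{thm:rcto}\\
$\RCTO_\infty$, $f=g$&$(1,g,O(1))$ in $\tO(2^{gk+z}(z+k^d)N)$ \cite{sks}&$(2+\eps,2g,O(1))$&\ref{thm:rcto}\\
$\RCTO_1,\RCTO_2$&none&$(2+\eps,2f,O(1))$&\ref{thm:rcto}\\
$\RCRO_\infty$&$(1,1+\eps,3+\eps)$ in $\tO(N+k^2|\Q(\I)|/z)$ \cite{sks}&$(1,1+\eps,O(1))$&\ref{thm:rcro}\\\hline
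\end{tabular}
\caption{Results for acyclic queries. The time of the final clustering step in~\cite{es26} is omitted.}
\label{tab}
\end{table}

\section{Hardness}\label{sec:hard}

The \emph{combinatorial clique hypothesis} (see~\cite{abw}) states that, for fixed $\ell\ge3$ and $\eta>0$, no randomized combinatorial algorithm detects an $\ell$-clique in an $h$-vertex graph in $O(h^{\ell-\eta})$ time. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication. All algorithms in this paper are combinatorial. We first recall a standard fact.

\begin{lemma}\label{lem:indep}
An acyclic query has $w$ attributes $A_1,\dots,A_w$, no two of which occur in the same relation.
\end{lemma}
\begin{proof}
Root a join tree, and call the highest relation containing an attribute its \emph{top}. Repeatedly select an uncovered attribute $A$ whose top $R$ is deepest, and mark all attributes of $R$ as covered. Suppose that $B$ was uncovered before this step and shares a relation $R'$ with $A$. Both tops are ancestors of $R'$, and the top of $B$ is not deeper than $R$. Hence $B$ occurs in $R$ and becomes covered. So no two selected attributes share a relation. The selected tops form a cover, so there are at least $w$ of them.
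\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\Q$ be connected and acyclic with $w\ge2$, and let $c$ be a constant. Given a $(w+1)$-partite graph with parts $V_0=[m]$ and $V_1,\dots,V_w$, each a copy of $[\nu]$, we can build in $O(\nu m)$ time a database of size $N=\Theta(\nu m)$ with the following property. From any $C\subseteq\Q(\I)$ whose cost is at most $N^c$ times the optimum for $k=\nu^w$, we can decide in $\tO(|C|)$ time whether the graph has a $(w+1)$-clique.
\end{lemma}
\begin{proof}
Let $\Delta>m$ be an integer fixed below. Each relation contains at most one of the attributes of Lemma~\ref{lem:indep}. A relation containing $A_i$ receives one tuple for every edge $(a,b)\in V_i\times V_0$, with value $a\Delta+b$ on $A_i$ and value $b$ on its other attributes. Every other relation receives the tuples $(b,\dots,b)$ for $b\in V_0$. We pad the database to size $\Theta(\nu m)$ with tuples that join nothing.

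By connectivity, all tuples of a result have the same $b$. The results therefore correspond to the vectors $(b,a_1,\dots,a_w)$ in which $b$ is adjacent to every $a_i$. Group them by $(a_1,\dots,a_w)$. There are at most $k$ nonempty groups, each of diameter at most $\sqrt d\,m$, so the optimum is at most $N^wdm^2$. Different groups are at distance at least $\Delta-m$. For $\Delta>m+N^{c+w}dm^2$, the set $C$ must contain a result from every nonempty group. Thus the graph has a $(w+1)$-clique exactly when some center has pairwise adjacent $a_1,\dots,a_w$.
\end{proof}

\begin{theorem}\label{thm:hard}
Assume the combinatorial clique hypothesis. Let $\Q$ be connected and acyclic with $w\ge2$, and fix $\sigma\in(0,w)$ and $c,\eta>0$. No combinatorial algorithm computes an $N^c$-approximation for $\RC_p$ in $O(Nk^{1-1/w-\eta})$ time on instances with $k=\Theta(N^\sigma)$. This holds even if it may return more than $k$ centers.
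\end{theorem}
\begin{proof}
Choose $x,y\in(0,1]$ with $\sigma=wx/(x+y)$. Given an $h$-vertex graph, let $\nu=\lceil h^x\rceil$ and $m=\lceil h^y\rceil$. Split one copy of the vertex set into blocks of size $m$ and $w$ further copies into blocks of size $\nu$. Apply Lemma~\ref{lem:reduction} to each of the $O(h^{w+1}/(m\nu^w))$ choices of one block per copy. Each choice takes $\tO(\nu m+m\nu^{w-w\eta})$ time. The total is $\tO(h^{w+1}(\nu^{1-w}+\nu^{-w\eta}))=h^{w+1-\Omega(1)}$. A reported clique can be checked, so only one call needs to succeed.
\end{proof}

The bound also holds for $\RCTO_p$ and $\RCRO_p$ with $z=1$ and any constant $\mu_2$. Replace every vertex of $V_0$ by more than $\mu_2$ copies. Different copies use disjoint tuples, so the outliers cannot empty a group.

\paragraph{Why box queries cannot be batched}
Consider $R(A,B)\Join S(B,C)\Join T(C,D)$, which has $w=2$, and let each relation be the edge set of an $h$-vertex graph. The box $\{A=D=v\}$ contains a result exactly when $v$ lies in a triangle. With $N=\Theta(h^2)$ and $k=h$, testing $k$ given boxes for emptiness thus needs $(kN)^{1-o(1)}$ time under the same hypothesis. So does counting exactly the results outside them. To get below $kN$, we only look at the \emph{outside} of the boxes, and only approximately.

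\section{Sampling outside a set of boxes}

From now on $\Q$ is acyclic and $P=\Q(\I)$.

\subsection{Relevant background}\label{sec:background}

\paragraph{Boxes and cells}
We use nested grids built from one-dimensional fair split trees~\cite{ck}. For each attribute, start with the set of its values in $\I$. Recursively split every set of positive \emph{extent} (maximum minus minimum) at the midpoint of its range. This takes $\tO(N)$ time. For a \emph{scale} $s\ge0$, an \emph{$s$-run} is a maximal node of this tree with extent at most $s$. An \emph{$s$-box} is a product of $s$-runs, one per attribute. An \emph{$s$-cell} is a nonempty intersection of $P$ with an $s$-box.

An $s$-box has $L_\infty$ diameter at most $s$, and boxes are nested as $s$ grows. Hence the cells of all scales form a laminar family of at most $2|P|$ sets. The boxes change only at $O(N)$ \emph{critical} scales, namely the extents of the nodes, which include $0$.

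\begin{lemma}\label{lem:pack}
For $s>0$, a cube of side $x$ meets at most $(2x/s+2)^d$ $s$-boxes.
\end{lemma}
\begin{proof}
Consecutive $s$-runs are separated by the midpoint of a node of extent greater than $s$. Of two such nodes, one, say $v$, is not an ancestor of the other. The midpoint of the other is then not interior to the range of $v$, so the two midpoints are more than $s/2$ apart. Thus an interval of length $x$ meets at most $2x/s+2$ runs.
\end{proof}

\paragraph{Guessing the optimum}
Every nonzero distance between results lies in $[\gamma,\sqrt dN\gamma]$ for some gap $\gamma$ between consecutive values of an attribute. Form a sorted list containing $0$ and the numbers $2^i\gamma$ and $2^i\gamma^2$, for all gaps $\gamma$ and $0\le i\le O(\log N)$. It has size $\tO(N)$ and contains a value in $[\opt,2\opt]$, where $\opt$ is the optimum of any of our relational problems.

Suppose that a test passes for every guess $Z\ge\opt$, and returns a solution of cost $O(Z)$ whenever it passes. Binary search finds a passing guess that is first in the list or whose predecessor fails. This guess is at most $2\opt$.

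\subsection{The sampler}

Give every tuple of $R_1,\dots,R_w$ an arbitrary \emph{label}. A result $q$ then has a vector $\lambda(q)$ of $w$ labels. Given a set $W$ of at most $K$ label vectors, where $1\le K\le N^{O(1)}$, we want to sample from
\[
U=\{q\in P:\lambda(q)\notin W\}.
\]
To apply this to boxes, assign each attribute to one of $R_1,\dots,R_w$ that contains it, and label a tuple by the $s$-runs of its assigned attributes. Label vectors are then $s$-boxes.

Let $\tau=\lceil2K^{1-1/w}\rceil$ and $\theta=2\tau$. We first split the problem so that only $\tau$ forbidden vectors matter at a time.

\begin{lemma}\label{lem:blocks}
In $\tO(N+K)$ time we can partition the set of all label vectors into $O(\log N)$ blocks $B_1\times\dots\times B_w$. Each block has a \emph{root} $i\in[w]$ such that every label of $B_i$ is the $i$-th coordinate of at most $\tau$ vectors of $W$ in the block.
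\end{lemma}
\begin{proof}
Maintain sets $D_1,\dots,D_w$, initially containing all labels, and let $W'=W\cap(D_1\times\dots\times D_w)$ at all times. A round does the following for $i=1,\dots,w$. Let $B$ consist of the labels in $D_i$ that are the $i$-th coordinate of at most $\tau$ vectors of $W'$. Output the current product with $D_i$ replaced by $B$, with root $i$, and remove $B$ from $D_i$.

If $|W'|=K'$ at the start of a round, then every $D_i$ has at most $K'/\tau$ labels at its end. So $|W'|$ drops to at most $(K'/\tau)^w\le K'K^{w-1}/\tau^w\le K'/2$. After $O(\log N)$ rounds $W'$ is empty, and the next step exhausts the product.
\end{proof}

\paragraph{Pure and flat sets}
A \emph{partial result} is a consistent choice of tuples from some of the relations. Its \emph{signature} is the list of labels of those of its tuples that are labeled. Let $Y$ be a set of partial results over the same relations. We call $Y$ \emph{pure} if all its elements have the same signature. We call it \emph{flat} if no signature occurs more than $|Y|/\theta$ times. Three facts are immediate.
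\begin{enumerate}[label=(F\arabic*)]
\item A disjoint union of flat sets is flat.
\item The product of a flat set with any set over other relations is flat.
\item A union of at least $4\theta$ pure sets with distinct signatures is flat if their sizes are within a factor $4$ of each other.
\end{enumerate}

We store nonempty sets implicitly as \emph{nodes}. A node is a single tuple, a product of two nodes, or a disjoint union of nodes. Every node stores its size, and a union also stores the prefix sums of the sizes of its parts. A \emph{summary} of $Y$ is a partition of $Y$ into at most one flat node and some pure nodes with distinct signatures. The pure nodes are grouped into $O(\log N)$ \emph{classes} by $\lfloor\log_2\text{size}\rfloor$, and every class must have fewer than $4\theta$ nodes.

\begin{lemma}\label{lem:summary}
(i) From $\ell$ disjoint nodes, each given as flat or as pure with its signature, a summary of their union can be computed in $\tO(\ell)$ time. (ii) From summaries of $Y$ and $Y'$ over disjoint sets of relations, a summary of $Y\times Y'$ can be computed in $\tO(\theta)$ time. Both operations add $O(1)$ levels of nodes.
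\end{lemma}
\begin{proof}
For (i), unite the pure nodes with equal signatures and form the classes. The union of any class with at least $4\theta$ nodes is flat by (F3). Unite these classes with the given flat nodes, using (F1).

For (ii), let $F,F'$ be the flat parts. The sets $F\times Y'$ and $(Y\setminus F)\times F'$ are flat by (F2). The rest of $Y\times Y'$ is partitioned by the $O(\log^2N)$ pairs of classes. For classes with $a$ and $a'$ nodes, the $aa'$ products are pure, have distinct signatures, and have sizes within a factor $4$. If $aa'\ge4\theta$, create one node for the product of the two class unions, which is flat by (F3). Otherwise create the $aa'$ pure nodes. Now apply (i).
\end{proof}

\paragraph{Algorithm}
For each block of Lemma~\ref{lem:blocks}, keep only the tuples of $R_1,\dots,R_w$ with labels in the block. Root the join tree at $R_i$, where $i$ is the root of the block. For a tuple $t$, let $Y(t)$ be the set of partial results that use $t$ and consist of one tuple from every relation in the subtree of its relation. For a non-root relation $R$ and a value $v$ of the attributes it shares with its parent, let $Y_R(v)$ be the disjoint union of the sets $Y(t)$ over the tuples $t\in R$ with value $v$. By the join tree property,
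\[
Y(t)=\{t\}\times\prod_{R}Y_R(v_R),
\]
where $R$ ranges over the children of the relation of $t$, and $v_R$ is the value of $t$ on the attributes shared with $R$. Compute summaries of all these sets bottom up by Lemma~\ref{lem:summary}, dropping empty sets.

Finally, for every tuple $t$ of the root relation, take the flat node of $Y(t)$ and those pure nodes whose signature is not in $W$. Let $V$ be the union of all nodes taken, over all blocks.

\paragraph{Correctness}
The sets $Y(t)$ at the roots partition $P$, and we discard only results outside $U$. Hence $U\subseteq V$. All results in such a set $Y(t)$ have the label of $t$ as their $i$-th coordinate, so at most $\tau$ of their signatures are in $W$. At most a fraction $\tau/\theta=1/2$ of the flat node therefore lies outside $U$. The pure nodes we take lie inside $U$. Thus $|V|\le2|U|$.

\paragraph{Running time}
Each tuple costs $\tO(\theta)$ time in each block. The nodes have constant depth. To sample from a union, choose a part with probability proportional to its size, by binary search. To sample from a product, sample both factors independently.

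\begin{theorem}\label{thm:sampler}
In $\tO(NK^{1-1/w}+K)$ deterministic time we can build a representation of a set $V$ with $U\subseteq V\subseteq\Q(\I)$ and $|V|\le2|U|$. It reports $|V|$ exactly and returns independent uniform samples from $V$ in $\tO(1)$ time each.
\end{theorem}

For $K=\tO(k)$, the construction takes $\tO(Nk^{1-1/w})$ time.

\section{Relational clustering}

\subsection{A coreset for all radii}

Let $\far(C,r)=\{q\in P:\dist(q,C)>r\}$. We call a set $S\subseteq P$ with positive weights $\omega$ an \emph{$\eps$-coreset} if, for every nonempty $C\subset\RR^d$ with $|C|\le k$ and every $r\ge0$,
\begin{equation}\label{eq:coreset}
(1-\eps)\,|\far(C,(1+\eps)r)|\ \le\ \omega(\far(C,r))\ \le\ (1+\eps)\,|\far(C,r/(1+\eps))|.
\end{equation}
Here $\omega(Z)$ is the weight of $S\cap Z$. Integrating~\eqref{eq:coreset} against $pr^{p-1}\,dr$ gives
\begin{equation}\label{eq:cost}
\rho_p(C,S)=(1\pm O(\eps))\,\rho_p(C,P)
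\end{equation}
for $p=1,2$. For $p=\infty$, \eqref{eq:cost} follows from $S\subseteq P$ and the first inequality in~\eqref{eq:coreset}.

\paragraph{High-level ideas}
We repeatedly sample the remaining results and remove the cells that contain many samples. The sampler needs all removed cells to have one scale, so we enlarge the old cells whenever the scale grows. An enlarged cell may absorb results that are poorly sampled. This is harmless, because it already contains a much larger set of results that was sampled well.

\paragraph{Coreset construction}
Set
\[
\kappa=\lceil k(4\sqrt d/\eps+2)^d\rceil,\quad H=8\kappa,\quad J=\lceil\log_{4/3}N^w\rceil+1,\quad m=\lceil cH\eps^{-2}\log^2N\rceil,
\]
where $c$ is a large constant. Phase $j$ starts with a critical scale $s_j$ and a set $W_j$ of $s_j$-cells, each stored with one of its results. Let $U_j$ be the set of results outside these cells. Initially $s_0=0$ and $W_0=\emptyset$. For at most $J$ phases, do the following.
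\begin{enumerate}
\item Apply Theorem~\ref{thm:sampler} to $W_j$ to obtain $V_j\supseteq U_j$. Stop if $V_j$ is empty.
\item By rejection, draw a multiset $A_j$ of $m$ independent uniform samples from $U_j$. Call a cell \emph{heavy} if it contains at least $m/H$ of them.
\item For $s\ge s_j$, let $W_j(s)$ consist of the $s$-cells that are heavy or contain a cell of $W_j$. Let $s_{j+1}\ge s_j$ be the smallest critical scale at which these cells cover at least half of $A_j$. Set $W_{j+1}=W_j(s_{j+1})$ and $L_j=U_j\setminus U_{j+1}$.
\item Draw $m$ fresh samples from $V_j$. Add each one that lies in $L_j$ to $S$ with weight $|V_j|/m$. The weights of repeated points add up.
\end{enumerate}
The union of $W_j(s)$ grows with $s$ and eventually equals $P$. So $s_{j+1}$ exists and can be found by binary search. Also $U_{j+1}\subseteq U_j$ and $|W_{j+1}|\le|W_j|+H$.

\paragraph{Correctness}
Write $\err(Z)=\omega(Z)-|Z|$ for $Z\subseteq P$, and let $\eta=\eps/12$.

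\begin{lemma}\label{lem:events}
With high probability, the following hold in every phase $j$.
\begin{enumerate}[label=(\roman*)]
\item For every union $Z$ of at most $JH$ cells, the fraction of $A_j$ in $Z$ is within $1/16$ of $|Z\cap U_j|/|U_j|$.
\item Every heavy cell contains at least $|U_j|/(2H)$ results of $U_j$.
\item Every cell $\Gamma$ satisfies $|\err(\Gamma\cap L_j)|\le\eta\,(|\Gamma\cap L_j|+|U_j|/H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on the earlier phases. There are at most $2N^w$ cells, and hence $\exp(O(H\log^2N))$ unions in (i). Hoeffding's inequality and a union bound give (i). A cell with fewer than $|U_j|/(2H)$ results of $U_j$ is heavy with probability $\exp(-\Omega(m/H))$, which gives (ii).

For (iii), also condition on $A_j$, which fixes $L_j$. The number of fresh samples in $\Gamma\cap L_j$ is binomial with mean $\mu=m|\Gamma\cap L_j|/|V_j|$. Since $|V_j|\le2|U_j|$, a violation requires a deviation of at least $\eta(\mu+m/(2H))$. By Bernstein's inequality this has probability at most $2\exp(-\eta^2m/(6H))$.
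\end{proof}

Assume these events. By (i), $|U_{j+1}|\le\frac34|U_j|$. So the process reaches an empty $U_j$, the layers $L_j$ partition $P$, and
\begin{equation}\label{eq:geom}
\textstyle\sum_{i\ge j}|U_i|\le4|U_j|\qquad\text{for every }j.
\end{equation}

\begin{lemma}\label{lem:cells}
For every $s\ge0$ and every union $X$ of at most $\kappa$ $s$-cells, $|\err(P\setminus X)|\le\eps|P\setminus X|$.
\end{lemma}
\begin{proof}
We may assume that $s$ is critical. Let $j$ be the largest index with $s_j\le s$. We bound the error inside and outside $U_j$ separately.

\emph{Inside $U_j$.} Suppose $U_j\ne\emptyset$, so that $s<s_{j+1}$. The heavy $s$-cells cover less than half of $A_j$. The other cells of $X$ cover at most $\kappa m/H=m/8$ samples. By (i), $|U_j\setminus X|\ge|U_j|/4$. Sum (iii) over the layers $i\ge j$, once for the cell $P$ and once for each cell of $X$. By~\eqref{eq:geom},
\[
|\err(U_j\setminus X)|\le\eta|U_j|(1+4/H)+\eta|U_j|(1+4\kappa/H)\le3\eta|U_j|\le\eps|U_j\setminus X|.
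\]

\emph{Outside $U_j$.} Let $\Gamma$ be an $s$-cell with $\Gamma\setminus U_j\ne\emptyset$, and let $i<j$ be the first index with $\Gamma\cap L_i\neq\emptyset$. A result in $\Gamma\cap L_i$ lies in some cell $\Gamma'\in W_{i+1}$, and $\Gamma'\subseteq\Gamma$ because $s_{i+1}\le s$. The cells of $W_i$ are nonempty subsets of $L_0\cup\dots\cup L_{i-1}$, so by the choice of $i$ none is contained in $\Gamma'$. Hence $\Gamma'$ was heavy in phase $i$, and (ii) gives $|\Gamma\setminus U_j|\ge|U_i|/(2H)$. Summing (iii) over the layers $i,\dots,j-1$ yields
\[
|\err(\Gamma\setminus U_j)|\le\eta\,(|\Gamma\setminus U_j|+4|U_i|/H)\le9\eta\,|\Gamma\setminus U_j|.
\]
The set $P\setminus X$ is the disjoint union of $U_j\setminus X$ and the sets $\Gamma\setminus U_j$ for the $s$-cells $\Gamma$ outside $X$. Adding the bounds proves the lemma.
\end{proof}

Now fix $C$ and $r'\ge0$, and let $s=\eps r'/\sqrt d$. Let $X$ be the union of the $s$-cells that contain a result within distance $r'$ of $C$. There are at most $\kappa$ of them, by Lemma~\ref{lem:pack} if $r'>0$ and trivially if $r'=0$. Moreover,
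\[
\far(C,(1+\eps)r')\subseteq P\setminus X\subseteq\far(C,r').
\]
Lemma~\ref{lem:cells} with $r'=r$ gives the first inequality of~\eqref{eq:coreset}. With $r'=r/(1+\eps)$ it gives the second.

\paragraph{Running time}
There are $O(\log N)$ phases, and each builds a sampler with $K\le JH=\tO(k)$. Step 2 needs $O(m)$ draws with high probability. Each test in the binary search of Step 3 takes $\tO(N+k)$ time.

\begin{theorem}\label{thm:coreset}
For an acyclic query, an $\eps$-coreset of size $\tO(k)$ can be computed in $\tO(Nk^{1-1/w})$ time with high probability. Its weights lie in $[N^{-O(1)},N^{O(1)}]$.
\end{theorem}

\subsection{Algorithms on the coreset}

For $k$-center, we run the algorithm of Feder and Greene~\cite{fg} on $S$. In $O(|S|\log k)$ time it returns $k$ points of $S$ whose cost is at most twice that of any $k$ points of $\RR^d$. For $p=1,2$, Lemma~\ref{lem:final} in the appendix returns $k$ points of $S$ within a constant factor of the same benchmark, in $\tO(N+k)$ time. By~\eqref{eq:cost} these guarantees transfer to $P$.

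Any other algorithm for weighted points can be used as well. Restricting the centers to $S$ loses a factor of at most $2$ on $S$. For $p=1$, move each center to the closest point of its cluster. For $p=2$, move it to the point of its cluster closest to the weighted centroid. Rescaling $\eps$, we obtain the following.

\begin{theorem}\label{thm:rc}
For an acyclic query, there is a $(2+\eps)$-approximation for $\RC_\infty$ and an $O(1)$-approximation for $\RC_1$ and $\RC_2$ that run in $\tO(Nk^{1-1/w})$ time and succeed with high probability.

For $p=1,2$, one further call to a $\gamma$-approximation on $\tO(k)$ weighted points, with centers among those points, gives ratio $(2+\eps)\gamma$. If centers may lie anywhere in $\RR^d$, a $\gamma$-approximation for that version gives ratio $(1+\eps)\gamma$.
\end{theorem}

\paragraph{Result outliers}
We use the greedy algorithm of Charikar et al.~\cite{ckmn}. Given weighted points and a radius $R$, it repeats the following $k$ times. It chooses the input point whose $R$-ball has the most uncovered weight, and covers the $3R$-ball around it. It covers at least as much weight as any $k$ balls of radius $R$ centered at input points.

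For a guess $r$, merge the points of $S$ in each $r$-box into one of them, and run this algorithm with $R=(4+2\sqrt d)r$. By Lemma~\ref{lem:pack}, a ball of radius $O(R)$ contains $O(1)$ merged points. So each greedy step makes $O(1)$ updates to a priority queue, and the test takes $\tO(N+k)$ time. The test passes if the uncovered weight is at most $(1+\eps)z$.

Suppose $r\ge\opt$. By~\eqref{eq:coreset}, all but $(1+\eps)z$ of the weight is within $2r$ of the optimal centers. Merging moves points by at most $\sqrt d\,r$, so $k$ balls of radius $R$ around merged points cover this weight, and the test passes. Conversely, suppose the test passes with centers $C$. Then~\eqref{eq:coreset} gives $|\far(C,(1+\eps)(3R+\sqrt d\,r))|\le\frac{1+\eps}{1-\eps}z$. We search over $r$ as in Section~\ref{sec:background} and rescale $\eps$.

\begin{theorem}\label{thm:rcro}
For an acyclic query and every $z$, there is a $(1,1+\eps,O(1))$-approximation for $\RCRO_\infty$ that runs in $\tO(Nk^{1-1/w})$ time and succeeds with high probability.
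\end{theorem}

\section{Clustering with tuple outliers and set outliers}

\subsection{Tuple outliers from any number of relations}

Every result uses exactly $f$ removable tuples. Fix constants $\alpha,\beta>0$ with $\delta=1-1/\alpha-f/\beta>0$. In this subsection we measure distances in $L_\infty$, which changes costs by a constant factor. Let $(C^*,T^*)$ be an optimal solution, with cost $\opt$.

\paragraph{High-level ideas}
We sample results that are not yet served, while gradually increasing the sampling rate and the service radius. Each sample votes for its removable tuples and for its neighborhood. A tuple with enough votes is removed, and a neighborhood with enough votes gets a center. An optimal center or outlier can attract only a bounded number of votes before we serve or remove the results it accounts for. This bounds the number of samples, and hence both budgets and the cost.

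\paragraph{Algorithm}
Let $Z$ be a guess for $\opt$. Set
\[
\mu_\ell=\frac{2^\ell}{N^w},\quad M=\Big\lceil\frac{2(k+z)}{\delta}\Big\rceil+L,\quad a=\Big\lceil\frac{fM}{\beta z}\Big\rceil,\quad b=\Big\lceil\frac{M}{\alpha k}\Big\rceil,\quad u=\frac{16Z}{\delta M},
\]
where the integer $L=O(\log N)$ is large enough that $\mu_L>33M$. Let $s_\ell=(u\mu_\ell)^{1/p}$ for $p=1,2$, and $s_\ell=Z$ for $p=\infty$.

We maintain sets $C$ and $T$, initially empty. In round $\ell$, a result is \emph{active} if it lies in $\Q(\I\setminus T)$ and its $s_\ell$-box has no point within distance $4s_\ell$ of $C$. Boxes always refer to the original database. An active result is farther than $4s_\ell$ from $C$. An inactive result in $\Q(\I\setminus T)$ is within $5s_\ell$ of $C$. Since $C$, $T$, the radii and the boxes only grow, an inactive result stays inactive.

For $\ell=0,\dots,L$, do the following.
\begin{enumerate}
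\item Apply Theorem~\ref{thm:sampler} to $\I\setminus T$ and the $s_\ell$-boxes that have a point within $4s_\ell$ of $C$. There are at most $18^d|C|$ such boxes. This gives a superset $V_\ell$ of the active results, of at most twice their number. Abort if $\sum_{i\le\ell}\mu_i|V_i|>33M$.
\item Draw $\lfloor\mu_\ell|V_\ell|\rfloor$ independent samples from $V_\ell$, one at a time. Ignore a sample $q$ that is currently inactive. Otherwise \emph{accept} it and proceed as follows.
\begin{enumerate}
\item Abort if more than $M$ samples have been accepted in total.
\item Increment the counters of the $f$ removable tuples of $q$. Add to $T$ every tuple whose counter reaches $a$.
\item Add $q$ to $C$ if at least $b$ accepted samples lie within $2s_\ell$ of $q$. We count samples from all rounds, with multiplicity and including $q$.
\end{enumerate}
\end{enumerate}

\paragraph{Correctness}
Let $\Phi=\sum_{\ell=0}^L\mu_\ell|V_\ell|$.

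\begin{lemma}\label{lem:sound}
At all times $|T|\le\beta z$ and $|C|\le\alpha k$. If the run does not abort, then $\rho_p(C,\Q(\I\setminus T))=O(Z/\delta)$.
\end{lemma}
\begin{proof}
The counters sum to at most $fM$, so $|T|\le fM/a\le\beta z$. A center opened in round $\ell$ is farther than $4s_\ell$ from all earlier centers, whose radii are at most $s_\ell$. So the balls used in Step 2(c) to open centers are disjoint. Each contains at least $b$ accepted samples, and hence $|C|\le M/b\le\alpha k$.

If the run does not abort, then $\Phi\le33M<\mu_L$, so $V_L$ is empty. Take $q\in\Q(\I\setminus T)$ for the final $T$, and let $\ell$ be the last round at whose start $q$ is active. Then $0\le\ell<L$, $q\in V_\ell$, and $\dist(q,C)\le5s_{\ell+1}$. For $p=\infty$ this distance is at most $5Z$. For $p=1,2$ we have $\dist(q,C)^p\le2\cdot5^pu\mu_\ell$, and summing over $q$ gives cost at most $2\cdot5^pu\Phi=O(Z/\delta)$.
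\end{proof}

\begin{lemma}\label{lem:complete}
If $Z\ge\opt$, the run aborts with probability at most $1/2$.
\end{lemma}
\begin{proof}
Analyze the process with both abort rules switched off, and let $X$ be the number of accepted samples. We show that $X\le M$ and $\Phi\le33M$ with probability at least $1/2$. We distinguish three kinds of accepted samples.

First, at most $az$ of them use a tuple of $T^*$, because a tuple is removed when its counter reaches $a$.

Second, fix $c\in C^*$, and call a sample of round $\ell$ \emph{close} if it is within $s_\ell$ of $c$. Suppose that the $b$-th close sample $q$ is accepted in round $\ell$. All $b$ of these samples are within $2s_\ell$ of $q$, so $q$ becomes a center. A later close sample, in a round $\ell'\ge\ell$, is within $2s_{\ell'}$ of $q$ and is therefore inactive. So at most $bk$ accepted samples are close to some optimal center.

Third, let $Y$ count the remaining accepted samples. Such a sample from round $\ell$ lies in $\Q(\I\setminus T^*)$ and has $\dist(q,C^*)>s_\ell$. If $p=\infty$ or $Z=0$, then $Y=0$. Otherwise, a fixed result is drawn at most $\mu_\ell$ times in expectation in round $\ell$, so
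\[
\Ex[Y]\le\sum_{q\in\Q(\I\setminus T^*)}\ \sum_{\ell:\,u\mu_\ell<\dist(q,C^*)^p}\mu_\ell\le\frac{2\,\opt}{u}\le\frac{\delta M}{8}.
\]
We also have $az+bk\le(1-\delta)M+k+z\le(1-\delta/2)M$. Hence $\Ex[X]\le M$, and Markov's inequality gives $\Pr[X>M]\le\Pr[Y>\delta M/2]\le1/4$.

It remains to bound $\Phi$. Let $n_\ell$ be the number of active results at the end of round $\ell$, and $X_\ell$ the number of samples accepted in that round. Given the past, a draw is accepted with probability equal to the current number of active results divided by $|V_\ell|$. That number is always at least $n_\ell$. Therefore $\Ex[X_\ell]\ge\Ex[\mu_\ell n_\ell]-1$, which is also true when $V_\ell$ is empty. Summing,
\[
\Ex\Big[\sum_{\ell<L}\mu_\ell n_\ell\Big]\le M+L\le2M.
\]
This sum exceeds $8M$ with probability at most $1/4$. Otherwise, $|V_{\ell+1}|\le2n_\ell$ and $\mu_0|V_0|\le1$ give $\Phi\le1+4\cdot8M\le33M$.
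\end{proof}

We repeat the run $O(\log N)$ times per guess and search over $Z$ as in Section~\ref{sec:background}. With high probability this gives cost $O(\opt)$.

A center may still use a tuple of $T$. To repair this, compute an $\eps$-coreset $S$ of $\Q(\I\setminus T)$ for $\lfloor\alpha k\rfloor$ centers, with a small constant $\eps$. Replace every center by a $2$-approximate nearest neighbor in $S$~\cite{arya}. The distance of each point of $S$ to the centers grows by a factor of at most $3$. By~\eqref{eq:cost}, the cost on $\Q(\I\setminus T)$ grows by a constant factor. If $\Q(\I\setminus T)$ is empty, we return no centers.

\paragraph{Running time}
A run builds $O(\log N)$ samplers with $K=O(k)$ and draws at most $33M=\tO(k+z)$ samples. Activity is tested with a dictionary of the boxes near $C$, and a new center adds $O(1)$ boxes to it. Step 2(c) is an orthogonal range count under insertions~\cite{bentley}. Each sample thus takes $\tO(1)$ time, and $z\le N$.

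\begin{theorem}\label{thm:rcto}
Let $\Q$ be acyclic, let $p\in\{1,2,\infty\}$, and let $\alpha,\beta>0$ be constants with $1/\alpha+f/\beta<1$. There is an $(\alpha,\beta,O(1))$-approximation for $\RCTO_p$ that runs in $\tO(Nk^{1-1/w})$ time and succeeds with high probability.
\end{theorem}

For example, $(\alpha,\beta)$ can be $(2+\eps,2f)$, or $(1+\eps,O(f/\eps))$, or $(O(f/\eps),f+\eps)$.

\subsection{Set outliers in general metrics}

Lemmas~\ref{lem:sound} and~\ref{lem:complete} use only the triangle inequality and the fact that a sample increments at most $f$ counters. For $\CSO_p$, keep one counter per set and let $\mu_\ell=2^\ell/|P|$. Call a point active if it lies in no discarded set and is farther than $4s_\ell$ from $C$. Let $V_\ell$ be the set of active points, computed explicitly. The guesses are the numbers $2^i\dist(x,y)$ and $2^i\dist(x,y)^2$ for $x,y\in P$ and $0\le i\le\lceil\log_2|P|\rceil$. Both lemmas hold with the same proofs. At the end, move every center to its nearest remaining point, which at most doubles each distance.

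\begin{theorem}\label{thm:cso}
For $p\in\{1,2,\infty\}$ and $\alpha,\beta>0$ with $\delta=1-1/\alpha-f/\beta>0$, there is a randomized $(\alpha,\beta,O(1/\delta))$-approximation for $\CSO_p$. It runs in time polynomial in the input size and $1/\delta$.
\end{theorem}

\section{Extension to cyclic queries}

Let $\Q$ have fractional hypertree width $\mathsf{fhw}$~\cite{gm}. For every bag of an optimal decomposition, join the projections of the relations onto the bag. This takes $\tO(N^{\mathsf{fhw}})$ time and gives relations of size $O(N^{\mathsf{fhw}})$~\cite{nprr}. Add them to the query as non-removable relations, and attach each original relation as a leaf to a bag that contains its attributes. The new query is acyclic. It has the same results as $\Q$, also after removing any original tuples, and it is still covered by $R_1,\dots,R_w$. Hence Theorems~\ref{thm:coreset}, \ref{thm:rc}, \ref{thm:rcro} and~\ref{thm:rcto} hold for every join query with running time $\tO(N^{\mathsf{fhw}}k^{1-1/w})$.

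\section{Conclusion}

For connected acyclic joins, the exponent of $k$ in combinatorial relational clustering is $1-1/w$ under the clique hypothesis, for all three classical objectives. Tuple outliers do not change it if the budgets may be exceeded by constant factors. Several questions remain. Our lower bound requires the centers to be join results, and it does not exclude gains from fast matrix multiplication. The hidden constants are exponential in $d$, and it would be useful to have polynomial dependence at the same exponent of $k$. Finally, we have not determined the best exponent for cyclic queries.

\begin{thebibliography}{99}
\bibitem{abw} A. Abboud, A. Backurs, and V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. \emph{SIAM J. Comput.}, 47(6), 2018.
\bibitem{anos} M. Abo Khamis, H. Q. Ngo, D. Olteanu, and D. Suciu. Boolean tensor decomposition for conjunctive queries with negation. In \emph{ICDT}, 2019.
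\bibitem{agarwal} P. K. Agarwal, A. Esmailpour, X. Hu, S. Sintos, and J. Yang. Computing a well-representative summary of conjunctive query results. \emph{Proc. ACM Manag. Data}, 2(5), 2024.
\bibitem{ap} R. R. Amossen and R. Pagh. Faster join-projects and sparse matrix multiplications. In \emph{ICDT}, 2009.
\bibitem{arya} S. Arya, D. M. Mount, N. S. Netanyahu, R. Silverman, and A. Y. Wu. An optimal algorithm for approximate nearest neighbor searching in fixed dimensions. \emph{J. ACM}, 45(6), 1998.
\bibitem{be} R. Bar-Yehuda and S. Even. A linear-time approximation algorithm for the weighted vertex cover problem. \emph{J. Algorithms}, 2(2), 1981.
\bibitem{bentley} J. L. Bentley. Decomposable searching problems. \emph{Inf. Process. Lett.}, 8(5), 1979.
\bibitem{bjkw} V. Braverman, S. H.-C. Jiang, R. Krauthgamer, and X. Wu. Coresets for ordered weighted clustering. In \emph{ICML}, 2019.
\bibitem{ck} P. B. Callahan and S. R. Kosaraju. A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields. \emph{J. ACM}, 42(1), 1995.
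\bibitem{ckmn} M. Charikar, S. Khuller, D. M. Mount, and G. Narasimhan. Algorithms for facility location problems with outliers. In \emph{SODA}, 2001.
\bibitem{curtin} R. Curtin, B. Moseley, H. Ngo, X. Nguyen, D. Olteanu, and M. Schleich. Rk-means: Fast clustering for relational data. In \emph{AISTATS}, 2020.
\bibitem{deep} S. Deep, H. Zhao, A. Z. Fan, and P. Koutris. Output-sensitive conjunctive query evaluation. \emph{Proc. ACM Manag. Data}, 2(5), 2024.
\bibitem{es24} A. Esmailpour and S. Sintos. Improved approximation algorithms for relational clustering. \emph{Proc. ACM Manag. Data}, 2(5), 2024.
\bibitem{es26} A. Esmailpour and S. Sintos. Faster relational algorithms using geometric data structures. arXiv:2603.11402, 2026.
\bibitem{fg} T. Feder and D. Greene. Optimal algorithms for approximate clustering. In \emph{STOC}, 1988.
\bibitem{fs} G. Frahling and C. Sohler. Coresets in dynamic geometric data streams. In \emph{STOC}, 2005.
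\bibitem{fk} S. Frisk and P. Koutris. Conjunctive queries with negation: Beyond signed-acyclicity. arXiv:2610.03982, 2026.
\bibitem{gm} M. Grohe and D. Marx. Constraint solving via fractional edge covers. \emph{ACM Trans. Algorithms}, 11(1), 2014.
\bibitem{hu} X. Hu. Output-optimal algorithms for join-aggregate queries. \emph{Proc. ACM Manag. Data}, 2025.
\bibitem{jv} K. Jain and V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. \emph{J. ACM}, 48(2), 2001.
\bibitem{mp03} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32(3), 2003.
\bibitem{mp04} R. R. Mettu and C. G. Plaxton. Optimal time bounds for approximate clustering. \emph{Machine Learning}, 56, 2004.
\bibitem{meyerson} A. Meyerson. Online facility location. In \emph{FOCS}, 2001.
\bibitem{moseley} B. Moseley, K. Pruhs, A. Samadian, and Y. Wang. Relational algorithms for $k$-means clustering. In \emph{ICALP}, 2021.
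\bibitem{nprr} H. Q. Ngo, E. Porat, C. R\'e, and A. Rudra. Worst-case optimal join algorithms. \emph{J. ACM}, 65(3), 2018.
\bibitem{sks} V. Surianarayanan, N. Kumar, and S. Sintos. Clustering with set outliers and applications in relational clustering. arXiv:2509.16194, 2025.
\bibitem{yannakakis} M. Yannakakis. Algorithms for acyclic database schemes. In \emph{VLDB}, 1981.
\bibitem{zhao} Z. Zhao, R. Christensen, F. Li, X. Hu, and K. Yi. Random sampling over joins revisited. In \emph{SIGMOD}, 2018.
\end{thebibliography}

\appendix
\section{Missing proof for Theorem~\ref{thm:rc}}

The weights of our coreset can be much larger than its size, so we include a near-linear algorithm that allows such weights. It values a region by its weight times a power of its radius, following Mettu and Plaxton~\cite{mp03}.

\begin{lemma}\label{lem:final}
Let $p\in\{1,2\}$, and let $S\subseteq P$ have weights in $[N^{-O(1)},N^{O(1)}]$. In $\tO(N+|S|)$ time we can find at most $k$ centers in $S$ whose cost on $S$ is $O(1)$ times that of the best $k$ centers in $\RR^d$.
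\end{lemma}
\begin{proof}
We use the $L_\infty$ norm. Let $C^*$ be optimal for $S$, with cost $\opt$, and let $\omega_{\min}$ be the smallest weight. The $k$-center algorithm of~\cite{fg} either finds a solution of cost zero or determines $\opt>0$ within a factor $N^{O(1)}$. So we can choose radii $r_i=10^ir_0$, for $0\le i\le t=O(\log N)$, such that $\omega(S)r_0^p\le\opt$ and $\omega_{\min}r_t^p>2\opt$.

\emph{Nodes.} For each radius $r$, partition $S$ by the $r$-boxes and pick a point in each part. Scan the parts by decreasing weight. Keep a part if its point $x$ is farther than $10r$ from the points kept so far at this radius. A kept part is a \emph{node} $(x,r)$, whose value is $r^p$ times its weight. Every part is \emph{dominated} by a node of the same radius that is at least as heavy and whose point is within $10r$ of its own. By Lemma~\ref{lem:pack}, a node dominates $O(1)$ parts.

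\emph{The forest.} The parent of $(x,r)$ is the node $(x',r')$ with the smallest $r'>r$ such that $\|x-x'\|\le3r'$, if there is one. It is unique by the separation of the kept points. Summing a geometric series, every ancestor $(x',r')$ of $(x,r)$ has $\|x-x'\|\le4r'$.

For any $c\in\RR^d$, the nodes $(x,r)$ with $\|x-c\|\le2r$ lie on one path to a root. Indeed, there is at most one for each radius. Take two of them, $(x,r)$ and $(x',r')$ with $r<r'$. Let $(y,s)$ be the highest ancestor of $(x,r)$, possibly itself, with $s<r'$. Then $\|y-x'\|\le4s+2r+2r'\le3r'$, so the parent of $(y,s)$ is $(x',r')$.

\emph{The centers.} Choose at most $k$ leaf-to-root paths whose union has maximum value, and let $C$ consist of the points of their leaves. The standard greedy rule does this exactly. Join every inner node to the child with the most valuable downward path. This splits the forest into disjoint paths of values $v_1\ge v_2\ge\cdots$, and we take the leaves of the first $k$, or all leaves if there are fewer. For optimality, induction on subtrees shows that, for every $\xi\ge0$, a union of $j$ leaf-to-root paths has value at most $j\xi+\sum_i\max\{v_i-\xi,0\}$. Take $\xi=v_k$.

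\emph{The cost.} Let $F$ be the total value of the nodes outside the chosen paths. The nodes with $\dist(x,C^*)\le2r$ lie on at most $k$ paths. In any other node, every point is farther than $r$ from $C^*$. Hence
\[
F\le\sum_{q\in S}\omega(q)\sum_{i:\,r_i<\dist(q,C^*)}r_i^p\le2\opt.
\]
In particular, all nodes of radius $r_t$ are on the chosen paths.

If $\dist(q,C)>15r$, then the node $(x,r)$ dominating the part of $q$ has $\dist(x,C)>4r$, so it is not on a chosen path. Thus every point is within $15r_t$ of $C$, and
\[
\sum_ir_i^p\,\omega(\{q:\dist(q,C)>15r_i\})=O(F).
\]
It follows that $\rho_p(C,S)\le\omega(S)(15r_0)^p+150^p\cdot O(F)=O(\opt)$.

There are $O(|S|\log N)$ nodes. Each neighbor or parent search inspects $O(1)$ boxes per radius, which gives the running time.
\end{proof}

\end{document}
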